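\documentclass{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\B}{\mathbb B}
\newcommand{\C}{\mathbb C}
\newcommand{\pp}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\al}{\alpha}
\newcommand{\Gam}{\Gamma}
\newcommand{\Del}{\Delta}
\newcommand{\lam}{\lambda}
\newcommand{\ssm}{\smallsetminus}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Vol}{Vol}

\title{Bielliptic ball quotient compactifications from Picard's uniformization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Di Cerbo and Stover proved that every positive integral multiple of $\frac83\pi^2$ is the covolume of a neat lattice in $\PU(2,1)$ whose smooth toroidal compactification is birational to a bielliptic surface. We give a short proof that uses neither the logarithmic Bogomolov--Miyaoka--Yau inequality nor the classification of compactifications of Euler number one. The uniformization is read off from the classical description of the Picard modular surface of level $\sqrt{-3}$. Neatness then follows from a determinant computation and an elementary lemma on $3\times3$ matrices. We also recover their results on two-cusped quotients and on finitely generated commutator subgroups.
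\end{abstract}

\section{Introduction}\label{sec:Intro}

Let $\B^2$ be the unit ball in $\C^2$, with its Bergman metric scaled to have holomorphic sectional curvature $-1$. A ball quotient surface is a manifold $M=\B^2/\Gam$, where $\Gam\subset\PU(2,1)$ is a torsion-free lattice. If $M$ is not compact, adding one point for each cusp gives its Baily--Borel compactification $M^*$. If moreover $\Gam$ is neat (see \S\ref{ssec:Ball}), the minimal resolution of $M^*$ replaces each cusp by an elliptic curve. This resolution is the smooth toroidal compactification of $M$.

It is natural to ask where these compactifications lie in the Kodaira--Enriques classification. Hirzebruch \cite{Hir} found examples birational to an Abelian surface, and Holzapfel \cite{HolHir} showed that they are Picard modular surfaces. The first bielliptic examples are due to Di Cerbo and Stover \cite{DS18, DS17}, who proved that they occur in every possible volume.

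\begin{thm}[{\cite[Thm.\ 1.1]{DS17}}]\label{thm:Main1}
Let $n\ge1$. There is a neat lattice $\Gam_n\subset\PU(2,1)$ of covolume $\frac83\pi^2n$ such that the smooth toroidal compactification $X_n$ of $\B^2/\Gam_n$ is a smooth projective surface birational to a bielliptic surface. Thus these quotients realize every volume that the Gauss--Bonnet formula allows.
\end{thm}

The purpose of this paper is to give a simpler proof. The lattices we use also yield the following two results.

\begin{thm}[{\cite[Thm.\ 1.2]{DS17}}]\label{thm:Main2}
Each $\Gam_n$ can be taken to have infinite abelianization and finitely generated commutator subgroup, with $\Gam_1\supset\Gam_2\supset\Gam_4\supset\Gam_8\supset\cdots$.
\end{thm}

\begin{thm}[{\cite[Thm.\ 1.4]{DS17}}]\label{thm:Main3}
Each $\B^2/\Gam_n$ can be taken to have exactly two cusps.
\end{thm}

The proof of Theorem \ref{thm:Main1} in \cite{DS17} has two substantial inputs. The first is the equality case of the logarithmic Bogomolov--Miyaoka--Yau inequality, which rests on the complete K\"ahler--Einstein metrics of Tian and Yau \cite{TY}. The later bielliptic examples in \cite{DS19} are obtained in the same way. This method produces a lattice but no matrices, so it gives no direct access to the eigenvalues of loxodromic elements. Neatness is therefore a second input. It is quoted from the classification paper \cite{DS18}, where the lattices are studied through their commensurability with Hirzebruch's example and hence through Holzapfel's work.

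We replace both inputs by one classical theorem, which goes back to Picard \cite{Pic}: the ball modulo the congruence group of level $\sqrt{-3}$ is $\pp^2$ minus four points, with branching of order three along six lines. That theorem concerns a group with torsion and a rational surface, and it can be proved with period integrals. The rest of the argument is elementary and is given in full. A blown-up product of elliptic curves, with six curves removed, covers Picard's surface with the same branching, so it is a ball quotient. Its symmetries then lift to matrices over the Eisenstein integers. The symmetry that defines the bielliptic quotient has lifts of determinant one whose cubes are trivial modulo $\sqrt{-3}$, and these two properties force neatness.

The surfaces themselves are not new. They are the two-cusped family of \cite[\S5]{DS17} in different coordinates. The six curves on the Abelian surface, and their relation to the Picard modular group, come from Hirzebruch and Holzapfel \cite{Hir, HolHir, HolBook}; see also \cite[\S5]{MMWYZ}. Finite quotients of such Abelian examples were studied by Kasparian \cite{Kas}. Our contribution is the direct route to Theorem \ref{thm:Main1}, in particular Lemmas \ref{lem:Neat} and \ref{lem:Det}. The first of these refines the familiar argument that deep congruence subgroups are neat \cite[\S17]{Bor}.

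Section \ref{sec:Prelim} fixes conventions, states Picard's theorem and proves the neatness criterion. Theorems \ref{thm:Main1} and \ref{thm:Main3} are proved in \S\ref{sec:Proof1}, and Theorem \ref{thm:Main2} in \S\ref{sec:Proof2}.

\section{Preliminaries}\label{sec:Prelim}

\subsection{Toroidal compactifications, volumes and bielliptic surfaces}\label{ssec:Ball}

As in \cite{DS17}, a lattice in $\PU(2,1)$ is \emph{neat} if each nontrivial element has a lift to $\SU(2,1)$ whose eigenvalues generate a torsion-free subgroup of $\C^*$. Subgroups of finite index in a neat lattice are neat. Some authors ask only for a torsion-free lattice with unipotent cusp groups (e.g., \cite{DX}), but we always mean the stronger condition.

Let $\Gam$ be a nonuniform neat lattice and $M=\B^2/\Gam$. The smooth toroidal compactification of $M$ is the minimal resolution of the normal surface $M^*$ \cite{AMRT, Mok}. It is easy to recognize.

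\begin{lem}\label{lem:Toroidal}
Let $X$ be a smooth projective surface and $D\subset X$ a disjoint union of smooth elliptic curves. If $X\ssm D$ is biholomorphic to $M$, then $X$ is the smooth toroidal compactification of $M$, and the components of $D$ correspond to the cusps.
\end{lem}

\begin{proof}
The ends of $M$ correspond both to the cusps and to the components of $D$. Hence $X\ssm D\to M$ extends to a continuous map $X\to M^*$ that collapses each component to its cusp. By Riemann's extension theorem this map is holomorphic, so it is a resolution. It is minimal because it contracts no rational curve.
\end{proof}

The Gauss--Bonnet formula \cite{Har, Gro} for a ball quotient surface of finite volume reads
\begin{equation}\label{eq:GB}
\Vol(M)=\tfrac83\pi^2\chi(M).
\end{equation}

Suppose a finite group acts faithfully on two elliptic curves, on the first by translations and on the second with quotient $\pp^1$. The quotient of their product is a \emph{bielliptic} surface. It is smooth and projective, with $\chi=0$ and $b_1=2$ \cite[Ch.\ VI]{Bea}.

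We also use the following standard fact. If $C$ is a closed analytic curve in a connected complex surface $S$, then $\pi_1(S\ssm C)\to\pi_1(S)$ is onto, and its kernel is generated by \emph{meridians}. These are loops that run to a point near a smooth point of $C$, circle $C$ once, and return by the same path.

\subsection{The Picard modular group and a criterion for neatness}\label{ssec:Picard}

Put $\rho=e^{2\pi i/3}$, $\mu_3=\langle\rho\rangle$, $\OO=\Z[\rho]$ and $\theta=\sqrt{-3}$. The units of $\OO$ are $\pm\mu_3$. Also $\theta\OO=(1-\rho)\OO$ and $\OO/\theta\OO=\Z/3\Z$.

Let $\Pi\subset\PU(2,1)$ be the image of the group of matrices in $\mathrm{GL}_3(\OO)$ that preserve the form $z_1\bar z_2+z_2\bar z_1+z_3\bar z_3$. Changing sign if necessary, we always represent an element of $\Pi$ by a matrix with determinant in $\mu_3$. This matrix is unique up to a scalar in $\mu_3$. Hence the determinant $\det:\Pi\to\mu_3$ and reduction modulo $\theta$ are well-defined homomorphisms on $\Pi$. Let $\Pi(\theta)$ be the kernel of reduction.

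Let $W$ be the complement in $\pp^2$ of four points in general position. Let $W^\circ\subset W$ be the complement of the six lines joining them in pairs.

\begin{thm}[Picard's uniformization]\label{thm:Picard}
There is an isomorphism $\B^2/\Pi(\theta)\cong W$. The map $\B^2\to W$ is unramified over $W^\circ$ and has ramification index three along each of the six lines. The group $\Pi/\Pi(\theta)\cong S_4$ acts on $W$ as the group of all projective transformations that permute the four points.
\end{thm}

The result originates in \cite{Pic}. For modern proofs see \cite[Ch.\ I]{HolBook} and \cite{Shi}, and for a summary containing the statement above see \cite[\S2.1]{BvdG}. The uniformization is the case $(\frac13,\frac13,\frac13,\frac13,\frac23)$ of \cite{DM}.

\begin{lem}\label{lem:Neat}
Let $\Gam\subset\Pi$ be a torsion-free lattice. If $\det\gamma=1$ and $\gamma^3\in\Pi(\theta)$ for all $\gamma\in\Gam$, then $\Gam$ is neat.
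\end{lem}

\begin{proof}
Represent a nontrivial element of $\Gam$ by a matrix $g$ over $\OO$ with $\det g=1$. Then $g$ has infinite order and $g^3\equiv I \pmod\theta$. Since $\det(g^3+I)\equiv8\not\equiv0\pmod\theta$, no eigenvalue of $g$ lies in $-\mu_3$.

Suppose first that $g$ has an eigenvalue in $\Q(\rho)$. It is a unit of $\OO$, so it lies in $\mu_3$. After dividing $g$ by it, the eigenvalues are $1,\lam,\lam^{-1}$ with $\lam\ne-1$. If $\lam$ were a root of unity other than $1$, these would be three distinct roots of unity and $g$ would have finite order. So they generate a trivial or infinite cyclic group.

Otherwise the characteristic polynomial of $g$ is irreducible over $\Q(\rho)$. Its roots $\lam_1,\lam_2,\lam_3$ are then distinct, and some Galois automorphism permutes them cyclically. They do not all have modulus one, for then the powers of $g$ would be bounded matrices over $\OO$, hence finite in number. As $g$ preserves a nondegenerate Hermitian form, its spectrum is stable under $\lam\mapsto\bar\lam^{-1}$. So we may assume that $|\lam_1|=|\lam_2|^{-1}>1$ and $|\lam_3|=1$.

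Now let $u=\lam_1^a\lam_2^b\lam_3^c$ be a root of unity. Taking absolute values gives $a=b$. The Galois conjugate $\lam_1^b\lam_2^c\lam_3^a$ is also a root of unity, so $b=c$. Therefore $u=(\det g)^a=1$.
\end{proof}

\section{Proof of Theorems \ref{thm:Main1} and \ref{thm:Main3}}\label{sec:Proof1}

\subsection{The surfaces}\label{ssec:Surfaces}

For $n\ge1$ put
\[
E_n=\C/\bigl(3\Z+n(1-\rho)\Z\bigr),\qquad E=E_1=\C/\theta\OO .
\]
The natural map $E_n\to E$ has degree $n$. Multiplication by $\rho$ on $E$ has the three fixed points $0,1,2$. On $E_n\times E$, with coordinates $(w,z)$, consider the six curves
\[
z=\rho^kw\quad\text{and}\quad z=k\qquad(k=0,1,2).
\]
Each is the graph of a map $E_n\to E$. They meet only at the $3n$ points $(w,k)$ where $w$ lies over $k\in\{0,1,2\}$. Four of them pass through each such point, with slopes $0,1,\rho,\rho^2$. Let $Y_n$ be the blowup at these points. The proper transforms of the six curves are disjoint, and we call their union $\widetilde D_n$.

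The automorphism
\[
\varphi(w,z)=(w+1,\ \rho z+1)
\]
has order three and acts freely, and $(E_n\times E)/\langle\varphi\rangle$ is bielliptic. Since $\rho$ fixes $0,1,2\in E$, the map $\varphi$ permutes the curves $z=\rho^kw$ cyclically, and likewise the curves $z=k$. It therefore acts freely on $Y_n$, and we define
\[
X_n=Y_n/\langle\varphi\rangle,\qquad D_n=\widetilde D_n/\langle\varphi\rangle,\qquad M_n=X_n\ssm D_n .
\]
Thus $X_n$ is a bielliptic surface blown up at $n$ points, $D_n$ consists of two disjoint smooth elliptic curves, and $\chi(M_n)=n$. When $m$ divides $n$, the map $E_n\to E_m$ induces an unramified covering $M_n\to M_m$ of degree $n/m$.

It remains to uniformize $M_1$ by a neat lattice. We work on its triple cover $M'=Y_1\ssm\widetilde D_1$.

\subsection{Uniformization}

Two groups act on $E\times E$:
\begin{align*}
H=\mu_3\times\mu_3&:\quad(w,z)\mapsto(\al w,\ \beta z),\\
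\Sigma\cong S_3&:\quad(w,z)\mapsto\pm(w,z)+(k,k),\qquad k=0,1,2.
\end{align*}
They commute and preserve the union of the six curves, so $G=H\times\Sigma$ acts faithfully on $Y_1$ and on $M'$. Note that $\varphi\in G$, and that its component in $H$ is $(1,\rho)$.

\begin{lem}\label{lem:Quotient}
There is an isomorphism $M'/H\cong W$. The map $M'\to W$ is unramified over $W^\circ$ and has ramification index three along each of the six lines. The group $\Sigma$ acts on $W$ by projective transformations that permute the four points.
\end{lem}

\begin{proof}
The map $E\to E/\mu_3=\pp^1$ has three branch points $b_0,b_1,b_2$. In coordinates centered at a blown-up point, the map $E\times E\to\pp^1\times\pp^1$ is $(s,t)\mapsto(s^3,t^3)$. It has the same form in the charts $(s,t/s)$ and $(s/t,t)$ of the blowup. Hence $Y_1/H$ is the blowup of $\pp^1\times\pp^1$ at the three points $(b_k,b_k)$. The branch curves, all of index three, are the exceptional curves $R_k$, the proper transforms $V_k$ of $\{b_k\}\times\pp^1$, and the proper transforms $V_k'$ of $\pp^1\times\{b_k\}$.

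The divisor $\widetilde D_1$ is the preimage of the three curves $V_k'$ and the proper transform of the diagonal. These are four disjoint $(-1)$-curves. Contracting them gives a smooth rational surface of Picard number one, which is $\pp^2$. The $(-1)$-curve $R_k$ meets only $V_k'$ and the diagonal among these four. The $(-1)$-curve $V_k$ meets only the two $V_j'$ with $j\ne k$. All these intersections are single transverse points. So the $R_k$ and $V_k$ become six distinct curves of self-intersection one, that is, lines, one through each pair of the four image points. In particular those points are in general position.

Finally, $\Sigma$ permutes the four contracted curves, so it acts on $\pp^2$ as claimed.
\end{proof}

\begin{lem}\label{lem:Ball}
There is a normal subgroup $\Gam'\subset\Pi(\theta)$, acting freely on $\B^2$, such that $\B^2/\Gam'\cong M'$ over $W$ and $\Pi(\theta)/\Gam'=H$.
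\end{lem}

\begin{proof}
Let $\B^\circ\subset\B^2$ be the preimage of $W^\circ$, so that $\Pi(\theta)=\pi_1(W^\circ)/\pi_1(\B^\circ)$. As $\B^2$ is simply connected, $\pi_1(\B^\circ)$ is generated by meridians. By Theorem \ref{thm:Picard} these are cubes in $\pi_1(W^\circ)$. Since $H$ has exponent three, the monodromy $\pi_1(W^\circ)\to H$ of $M'\to W$ factors through $\Pi(\theta)$. Let $\Gam'$ be the kernel of $\Pi(\theta)\to H$.

The surfaces $\B^2/\Gam'$ and $M'$ are normal, finite over $W$, and isomorphic over $W^\circ$. Hence they are isomorphic. The maps $\B^2\to W$ and $M'\to W$ have the same ramification indices, so the Jacobian of $\B^2\to M'$ vanishes along no curve. Both surfaces are smooth, so it vanishes nowhere. Thus $\Gam'$ acts freely.
\end{proof}

\subsection{Neatness}

Let $\Del$ be the group of all lifts to $\B^2$ of elements of $G$. Then $\Del/\Gam'=G$ and $\Del/\Pi(\theta)=\Sigma$.

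\begin{lem}\label{lem:Det}
The group $\Del$ is contained in $\Pi$. If $\gamma\in\Del$ lifts an element of $G$ whose component in $H$ is $(\al,\beta)$, then $\det\gamma=\al$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:Quotient} and Theorem \ref{thm:Picard}, any $\gamma\in\Del$ induces the same map of $W$ as some element of $\Pi$. The two differ by an element of $\Pi(\theta)$, so $\gamma\in\Pi$.

Both $\det$ and $\al$ are homomorphisms $\Del\to\mu_3$. It is enough to show that they agree on $\Pi(\theta)$. Their ratio then factors through $\Sigma\cong S_3$, which has no nontrivial homomorphism to $\mu_3$.

Since $\pp^2$ is simply connected, $\Pi(\theta)$ is generated by the images of meridians of the six lines. Such an image $\gamma$ has order three. It fixes a curve in $\B^2$ pointwise and rotates the normal direction by some $\lam\in\mu_3$. Its matrix therefore has eigenvalues $\nu,\nu,\lam\nu$ for some $\nu\in\C^*$. The trace $(2+\lam)\nu$ shows that $\nu\in\Q(\rho)$, and the determinant $\lam\nu^3\in\mu_3$ shows that $\nu^9=1$. Hence $\nu\in\mu_3$ and $\det\gamma=\lam$.

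The element $(\al,\beta)\in H$ induced by $\gamma$ also fixes a curve pointwise, now in $M'$, with normal rotation $\lam$. The curves $z=k$ have been removed from $M'$, so there are only two possibilities. Either $\beta=1$ and the curve is some $w=k$, or $\beta=\al$ and the curve is exceptional. In both cases the normal rotation is $\al$. Thus $\al=\lam=\det\gamma$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:Main1} and \ref{thm:Main3}]
Let $\Gam_1\subset\Del$ be the preimage of $\langle\varphi\rangle$. It has finite index in $\Pi$, so it is a lattice, and $\B^2/\Gam_1=M_1$. Since $\langle\varphi\rangle$ acts freely on $M'$, the group $\Gam_1$ acts freely on $\B^2$ and is therefore torsion-free. Every $\gamma\in\Gam_1$ satisfies $\gamma^3\in\Gam'\subset\Pi(\theta)$. It also satisfies $\det\gamma=1$ by Lemma \ref{lem:Det}, because $\al=1$ for $\varphi$. By Lemma \ref{lem:Neat}, $\Gam_1$ is neat.

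The covering $M_n\to M_1$ now gives $M_n=\B^2/\Gam_n$, where $\Gam_n$ has index $n$ in $\Gam_1$ and is therefore neat. By Lemma \ref{lem:Toroidal}, the blown-up bielliptic surface $X_n$ is its smooth toroidal compactification, and there are exactly two cusps. Since $\chi(M_n)=n$, formula \eqref{eq:GB} gives $\Vol(M_n)=\frac83\pi^2n$.
\end{proof}

\begin{rem}
Write $[w',z']$ for the coordinates of \cite[\S5]{DS17} and put $a=\frac{1-\rho}3$. The substitution $w=(z'-\frac23)/a$, $z=(w'-\frac23)/a$ identifies the quotients called $\B^2/\Lambda_n$ there with our $M_n$. That paper also constructs a family with $n+1$ cusps. It is not needed for the three theorems, and we make no claim about it.
\end{rem}

\section{Proof of Theorem \ref{thm:Main2}}\label{sec:Proof2}

We follow the strategy of \cite{DS17}, but prove directly the required cases of Nori's lemma \cite[Lem.\ 1.5]{Nori} and of the equality of first Betti numbers in \cite{KS}.

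\begin{proof}[Proof of Theorem \ref{thm:Main2}]
With compatible base points, the coverings $M_{2n}\to M_n$ give the inclusions $\Gam_1\supset\Gam_2\supset\Gam_4\supset\cdots$. Now fix $n$.

The map $H_1(M_n;\Z)\to H_1(X_n;\Z)$ is onto, and its kernel is generated by meridians of the two components of $D_n$. These components have self-intersections $-3n$ and $-n$. Each meridian is thus the fiber of a circle bundle of nonzero Euler number over a torus, and so is a torsion class. Hence $b_1(M_n)=b_1(X_n)=2$, and $\Gam_n$ has infinite abelianization.

The coordinate $w$ defines a map from $M_n$ to the elliptic curve
\[
C=\C/\bigl(\Z+n(1-\rho)\Z\bigr).
\]
Let $S\subset C$ be the set of images of the blown-up points. Over $C\ssm S$ this map is a fiber bundle whose fiber $F$ is a torus with six punctures. Near each point of $S$ it has a local section, given by taking $z$ to be a constant different from $0,1,2$.

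Let $N$ be the image of $\pi_1(F)$ in $\Gam_n=\pi_1(M_n)$. It is finitely generated. The fundamental group of the total space of the bundle maps onto $\Gam_n$, so $N$ is normal and $\Gam_n/N$ is a quotient of $\pi_1(C\ssm S)$. The local sections show that small loops around the points of $S$ die in this quotient. Hence $\Gam_n/N$ is a quotient of $\pi_1(C)\cong\Z^2$. It also maps onto $\pi_1(C)$, so $\Gam_n/N\cong\Z^2$.

It follows that $[\Gam_n,\Gam_n]\subset N$, and the index is finite because $b_1(M_n)=2$. Therefore $[\Gam_n,\Gam_n]$ is finitely generated.
\end{proof}

\end{document}
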